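\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title[Symmetric products and refined stabilization]{Symmetric products and refined cohomological stabilization for del Pezzo surfaces}
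\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the product formula of Pi--Shen--Si--Zhang for the refined BPS invariants of a local del Pezzo surface. It covers their full range, which is optimal for the projective plane. The original proof rests on the support theorem for relative Hilbert schemes of planar curves. We replace that theorem by a stalk estimate for a single family of curves, applied to one factor of a fiber power at a time.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

All varieties are complex, and cohomology has rational coefficients.

\subsection{Refined BPS invariants}\label{sec0.1}

Fix a del Pezzo surface $S$ of Picard number $\rho$, a polarization $L$, and an ample curve class $\beta$. We write
\[
B:=|\beta|,\quad r:=-K_S\cdot\beta,\quad g:=\tfrac12\beta(\beta+K_S)+1,\quad b:=\dim B=g+r-1.
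\]
Let $V\subset B^\circ\subset B$ be the dense open subsets of nonsingular and of integral curves, and put
\[
c:=\codim_B(B\setminus B^\circ),
\]
with $c=\infty$ if $B^\circ=B$. The groups $H^1(C)$, for $C\in V$, form a local system $\CL$ of rank $2g$. We normalize intersection complexes so that $\IC_Y(\CE)$ is generically the local system $\CE$ placed in degree $0$, and we set $\IC_Y:=\IC_Y(\BQ)$ and $\IH^j(Y,\CE):=H^j(Y,\IC_Y(\CE))$.

For $\chi\in\BZ$, let $M_{\beta,\chi}$ be the moduli space of $L$-semistable 1-dimensional sheaves on $S$ of class $\beta$ and Euler characteristic $\chi$. Taking Fitting supports defines a morphism $h:M_{\beta,\chi}\to B$. The perverse filtration and the refined BPS invariants are
\begin{gather*}
P_i\IH^m(M_{\beta,\chi}):=\mathrm{Im}\left\{H^m\big(B,{}^{\mathbf p}\tau_{\leq b+i}Rh_*\IC_{M_{\beta,\chi}}\big)\to\IH^m(M_{\beta,\chi})\right\},\\
n_\beta^{i,j}:=\dim\mathrm{Gr}^P_i\IH^{i+j}(M_{\beta,\chi}).
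\end{gather*}
The notation omits $\chi$ because of the following theorem. It is due to Maulik--Shen \cite[Theorem 0.4 and Section 2]{MS} for toric $S$, and Yuan's dimension estimate \cite[Corollary 1.3 and Theorem 1.4]{Y1} removes the toric hypothesis.

\begin{thm}[$\chi$-independence \cite{MS,Y1}]\label{thm0.1}
\leavevmode
\begin{enumerate}
\item[(i)] For every $\chi$, we have $Rh_*\IC_{M_{\beta,\chi}}\simeq\bigoplus_{i=0}^{2g}\IC_B(\wedge^i\CL)[-i]$.
\item[(ii)] If $\gcd(\beta\cdot L,\chi)=1$, then $M_{\beta,\chi}$ is nonsingular of dimension $b+g$, and every fiber of $h$ has dimension $g$.
\end{enumerate}
\end{thm}

In particular,
\begin{equation}\label{n=IH}
n_\beta^{i,j}=\dim\IH^j(B,\wedge^i\CL).
\end{equation}

\subsection{The product formula}

Consider the series
\begin{gather*}
H(q,t):=\frac{1}{(1-qt)^{\rho-1}}\prod_{n\geq0}\frac{1}{(1-(qt)^nq^2)(1-(qt)^{n+2})^\rho(1-(qt)^nt^2)},\\
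T(q):=H(q,q)=\prod_{n\geq0}\frac{1}{(1-q^{2n+2})^{\rho+1}(1-q^{2n+4})},
\end{gather*}
and write $[-]^{i,j}$ and $[-]^m$ for the coefficients of $q^it^j$ and $q^m$. Our goal is a simpler proof of the main theorem of Pi--Shen--Si--Zhang \cite[Theorem 0.2]{PSSZ}, with the explicit bound of \cite[Section 3.2]{PSSZ},
\[
N(\beta):=\min\{2c-2,\ r-1,\ 2g\}.
\]

\begin{thm}[Refined cohomological stabilization \cite{PSSZ}]\label{thm0.2}
For every ample class $\beta$,
\[
n_\beta^{i,j}=[H(q,t)]^{i,j},\quad i+j\leq N(\beta).
\]
Hence $\dim\IH^m(M_{\beta,\chi})=[T(q)]^m$ for all $\chi$ and all $m\leq N(\beta)$. Moreover, $N(d\beta_0)\to\infty$ as $d\to\infty$ for every ample class $\beta_0$.
\end{thm}

The case of the plane was conjectured by Kononov--Pi--Shen \cite{KPS}. Its range cannot be extended to the next even degree, by a calculation of Yuan \cite{Y2}.

\begin{cor}[{\cite[Theorem 0.4]{PSSZ}}]\label{cor0.3}
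For curves of degree $d$ in $\BP^2$, we have $n_\beta^{i,j}=[H(q,t)]^{i,j}$ whenever $i+j\leq2d-4$.
\end{cor}

\subsection{The proof and earlier work}

We keep the outer frame of \cite{PSSZ}: pass to integral curves, compare points on these curves with points on $S$, and apply G\"ottsche's formula. In \cite{PSSZ}, the link between points on curves and the perverse filtration is the Macdonald formula for singular planar curves. This is a substantial theorem. Maulik--Yun \cite{MY} derive it from Ng\^o's support theorem for compactified Jacobians, and Migliorini--Shende \cite{MiSh} use versal deformations to reduce it to a calculation for nodal curves.

Our observation is that the corresponding formula for the \emph{intersection cohomology of relative symmetric products} is easy. A fiber power of the universal curve is a tower of families of curves. For a single family of integral curves, the absence of proper supports in the decomposition theorem can be read off from one stalk (Theorem \ref{thm1.1}). The relative Hilbert scheme then enters only as a small resolution, which is open in a projective bundle (Proposition \ref{prop2.1}).

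The proof in \cite{PSSZ} also establishes the irreducibility of the relative Hilbert scheme over all of $B$. It does so by means of a smoothness theorem of Shende, a dimension theorem of Luan, and the obstruction theory of stable pairs. None of this is needed here. Besides Theorem \ref{thm0.1}, on which \cite{PSSZ} relies as well, we use the general facts on intersection complexes listed in Section \ref{sec1.1} and the classical facts on $S^{[k]}$ listed in Section \ref{sec2.1}.

Several ideas are borrowed. The proof of Theorem \ref{thm1.1} adapts the duality argument behind the Goresky--MacPherson inequality; see \cite[Section 7.3]{Ngo} and \cite[Section 1.2]{MS}. Lemma \ref{lem2.2}, which we reprove, and its use in comparing Betti numbers come from \cite[Section 2]{PSSZ}. The projective bundle appears earlier in curve counting, for instance in \cite{KST}. For families of nodal curves, Ran \cite{Ran} described the map from the relative Hilbert scheme to the symmetric product explicitly.

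The unrefined stabilization was also obtained by Yuan \cite{Y1} for $\BP^2$, and by Si--Zhang \cite{SZ} for sufficiently positive $\beta$, again using \cite{MiSh}. In \cite{PSSZ}, Theorem \ref{thm0.2} is combined with the Fourier theory of \cite{MSY} to match the perverse and Chern filtrations in degrees $\leq N(\beta)$; we do not revisit this application. Zhao \cite{Zhao} has recently matched the two filtrations in all degrees. Together with the stable Betti numbers, his theorem gives another route to the product formula, through a much longer argument.

\section{Intersection complexes and symmetric products}

\subsection{Intersection complexes}\label{sec1.1}

We use the following standard facts \cite{BBD,GM,Saito}; see \cite{dCM} for a survey. Here $X$ and $Y$ are irreducible varieties.
\begin{enumerate}
\item[(a)] For $s>0$, the cohomology sheaf $\CH^s(\IC_Y(\CE))$ is supported in codimension $>s$.
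\item[(b)] Intersection complexes commute with smooth pullback. If $f:X\to Y$ is finite and surjective, then $\IC_Y$ is a direct summand of $Rf_*\IC_X$.
\item[(c)] Let $f:X\to Y$ be proper and birational, with $X$ nonsingular. If the complement of the diagonal in $X\times_YX$ has dimension $<\dim X$, then $f$ is small, and $H^*(X)\simeq\IH^*(Y)$.
\item[(d)] (Decomposition and relative hard Lefschetz theorems.) Let $f:X\to Y$ be projective, and let $\CE$ underlie a polarizable variation of Hodge structure. Then $Rf_*\IC_X(\CE)$ is a direct sum of nonzero complexes $\IC_W(\CG)[-m]$, with $W\subset Y$ closed and irreducible. The perverse cohomology sheaves of $Rf_*\IC_X(\CE)[\dim X]$ in degrees $p$ and $-p$ are isomorphic.
\item[(e)] Removing a closed subset of codimension $\geq e$ from a nonsingular variety does not change $H^m$ for $m\leq2e-2$.
\end{enumerate}
The subvarieties $W$ in (d) are called the \emph{supports}. The summands with support $Y$ are determined by their restriction to any dense open subset.

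\subsection{Families of integral curves}

The following statement is the key step. It allows both $X$ and $Y$ to be singular, so that it can be iterated.

\begin{thm}\label{thm1.1}
Let $\pi:X\to Y$ be a flat projective family of integral curves over an irreducible variety, smooth over a nonsingular dense open subset $Y'$. Let $\CE$ be a local system on $Y'$ underlying a polarizable variation of Hodge structure. Then
\[
R\pi_*\IC_X(\pi^*\CE)\simeq\IC_Y(\CE)\oplus\IC_Y(\CE\otimes R^1\pi_*\BQ|_{Y'})[-1]\oplus\IC_Y(\CE)[-2].
\]
\end{thm}

\begin{proof}
Put $\CK:=\IC_X(\pi^*\CE)$ and $\CJ:=\IC_Y(\CE)$. Restricting to $Y'$ shows that the right-hand side is the part of $R\pi_*\CK$ with support $Y$.

Suppose that there is another support $W$, of codimension $e\geq1$. A summand $\IC_W(\CG)[-m]$ of $R\pi_*\CK$ contributes to $R\pi_*\CK[\dim X]$ in perverse degree $m-e-1$. By the symmetry in (d), there is such a summand with
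\[
m\geq e+1.
\]
Let $y$ be a general point of $W$. As $\CJ[-2]\oplus\IC_W(\CG)[-m]$ is a direct summand of $R\pi_*\CK$, proper base change gives
\begin{equation}\label{lower}
\dim H^m(X_y,\CK)>\dim\CH^{m-2}(\CJ)_y.
\end{equation}

Now split the curve $X_y$ into its smooth locus $U$ and its finite singular set $\Sigma$. We have an exact sequence
\[
H^m_c(U,\CK)\longrightarrow H^m(X_y,\CK)\longrightarrow\bigoplus_{x\in\Sigma}\CH^m(\CK)_x.
\]
By (a), the support of $\CH^m(\CK)$ has dimension $<\dim X-m\leq\dim W$. It therefore misses the fiber over the general point $y$, and the last term is zero. Since $\pi$ is smooth along $U$, (b) shows that $\CK|_U$ is the constant complex with stalk $\CJ_y$. Thus
\[
H^m_c(U,\CK)=\bigoplus_{a=0}^2H^a_c(U)\otimes\CH^{m-a}(\CJ)_y.
\]
For $a\leq1$ we have $m-a\geq e$, so $\CH^{m-a}(\CJ)_y=0$ by (a). Finally $H^2_c(U)=\BQ$, because $U$ is irreducible. Hence $H^m(X_y,\CK)$ is a quotient of $\CH^{m-2}(\CJ)_y$, which contradicts \eqref{lower}.
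\end{proof}

\subsection{Relative symmetric products}

Let $\CC\to B^\circ$ be the universal integral curve, and let $\CC^k\subset B^\circ\times S^k$ be its $k$-th fiber power. It is flat over $B^\circ$ with integral fibers, hence integral. The quotient
\[
\CC^{(k)}:=\CC^k/\mathfrak S_k\subset B^\circ\times S^{(k)}
\]
parameterizes an integral curve together with an effective $0$-cycle of degree $k$ on it. Macdonald's formula \cite{Mac} extends to this family.

\begin{cor}\label{cor1.2}
For all $k,m\geq0$, we have
\[
\IH^m(\CC^{(k)})\simeq\bigoplus_{i,l\geq0,\ i+l\leq k}\IH^{m-i-2l}(B^\circ,\wedge^i\CL).
\]
\end{cor}

\begin{proof}
Apply Theorem \ref{thm1.1} successively to the maps
\[
\CC^k\to\CC^{k-1}\to\cdots\to\CC\to B^\circ,
\]
with pullbacks of tensor powers of $\CL$ as coefficients. We find that the direct image of $\IC_{\CC^k}$ on $B^\circ$ is a sum of shifts of the complexes $\IC_{B^\circ}(\CL^{\otimes i})$. By (b), the direct image of $\IC_{\CC^{(k)}}$ is a direct summand of it. So its only support is $B^\circ$, and it can be identified over $V$. There $\CC^{(k)}$ is a smooth family, and the cohomology of its fibers is the graded local system
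\[
\left((\BQ\oplus\CL[-1]\oplus\BQ[-2])^{\otimes k}\right)^{\mathfrak S_k}=\bigoplus_{i+l\leq k}(\wedge^i\CL)[-i-2l].
\]
The direct image is therefore $\bigoplus_{i+l\leq k}\IC_{B^\circ}(\wedge^i\CL)[-i-2l]$, and we take its cohomology.
\end{proof}

\section{Hilbert schemes as small resolutions}

\subsection{Betti numbers of relative symmetric products}\label{sec2.1}

Recall that the Hilbert scheme $S^{[k]}$ is nonsingular and irreducible of dimension $2k$ \cite{Fog}. Its Betti numbers are given by G\"ottsche's formula \cite{Go}:
\begin{align*}
G(z,w)&:=\sum_{k,m\geq0}\dim H^m(S^{[k]})\,z^mw^k\\
&\phantom{:}=\prod_{n\geq1}\frac{1}{(1-z^{2n-2}w^n)(1-z^{2n}w^n)^\rho(1-z^{2n+2}w^n)}.
\end{align*}
We also use Brian\c{c}on's theorem \cite{Br} in the following form; see \cite[Section 4.2]{dCM}. Let $\lambda$ be a partition of $k$ with $s$ parts. The subschemes with a given cycle $\lambda_1x_1+\cdots+\lambda_sx_s$, where the points $x_a$ are distinct, form a variety of dimension $k-s$. The locus $S^{[k]}_\lambda$ of all subschemes with a cycle of this type is irreducible of dimension $k+s$.

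In this section we compute the left-hand side of Corollary \ref{cor1.2} in low degrees.

\begin{prop}\label{prop2.1}
For $0\leq k<r$ and $m\leq2c-2$, we have
\[
\IH^m(\CC^{(k)})\simeq H^m(S^{[k]}\times\BP^{\,b-k}).
\]
\end{prop}

\subsection{Proof of Proposition \ref{prop2.1}}

The bound on $k$ comes from the following lemma.

\begin{lem}\label{lem2.2}
Let $C\subset S$ be any integral curve, and let $Z\subset C$ be a subscheme of length $k$ with $0\leq k<-K_S\cdot C$. The curves of $|C|$ containing $Z$ form a projective space of dimension $\frac12C(C-K_S)-k$.
\end{lem}

\begin{proof}
Since $H^1(S,\CO_S)=0$, the exact sequence
\[
0\to\CO_S\to\CI_{Z/S}(C)\to\CI_{Z/C}(C)\to0
\]
shows that the dimension is $h^0(\CI_{Z/C}(C))$. By Riemann--Roch, the asserted value is $\chi(\CI_{Z/C}(C))$. By Serre duality and adjunction, $H^1(\CI_{Z/C}(C))$ is dual to $\mathrm{Hom}(\CI_{Z/C},K_S|_C)$. As $C$ is integral, a nonzero such homomorphism is injective with cokernel of finite length. Comparing Euler characteristics would give $-k\leq K_S\cdot C$, contrary to the hypothesis. So $H^1$ vanishes.
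\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2.1}]
Consider, with its reduced structure,
\[
\CX:=\{(C,Z)\in B\times S^{[k]}:\ Z\subset C\},
\]
and let $\CC^{[k]}\subset\CX$ be the open subset where $C$ is integral. The fibers of $\CX\to S^{[k]}$ are projective spaces of dimension at least $b-k\geq0$. Let $U\subset S^{[k]}$ be the open subset where the dimension equals $b-k$. Its preimage $\CX_U$ is the projectivization of a vector bundle on $U$, and Lemma \ref{lem2.2} says that
\[
\CC^{[k]}\subset\CX_U.
\]
In particular, $\CC^{[k]}$ is nonsingular and irreducible of dimension $b+k$.

\smallskip
\noindent\emph{Step 1: comparison with $\CC^{(k)}$.} Sending $Z$ to its cycle defines a proper morphism $\CC^{[k]}\to\CC^{(k)}$. It is bijective over $V$, hence birational. To apply (c), we bound the dimension of the set of triples $(C,Z,Z')$, where $C$ is integral and $Z\neq Z'$ are subschemes of $C$ with the same cycle. In such a triple $C$ must be singular.

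Fix the type $\lambda$ of the cycle, with $s$ parts. The pairs $(C,Z)\in\CC^{[k]}$ of type $\lambda$ form an open subset of a $\BP^{\,b-k}$-bundle over $U\cap S^{[k]}_\lambda$, so they form an irreducible variety of dimension $b+s$. This variety contains pairs with $C$ nonsingular, since a nonsingular curve carries divisors of every type. The pairs with $C$ singular therefore have dimension $<b+s$. For each of them, $Z'$ varies in dimension at most $k-s$. The triples thus have dimension $<b+k$, and (c) gives
\[
\IH^*(\CC^{(k)})\simeq H^*(\CC^{[k]}).
\]

\smallskip
\noindent\emph{Step 2: comparison with $S^{[k]}$.} On any curve, integral or not, the subschemes of length $k$ supported at exactly $s$ points vary in dimension at most $s+(k-s)=k$. Hence
\[
\dim(\CX\setminus\CC^{[k]})\leq b-c+k,
\]
and the complement of $\CC^{[k]}$ in $\CX_U$ has codimension at least $c$. The fibers of $\CX$ over $S^{[k]}\setminus U$ lie in $\CX\setminus\CC^{[k]}$ and have dimension at least $b-k$. So the same inequality gives $\dim(S^{[k]}\setminus U)\leq2k-c$. For $m\leq2c-2$, two applications of (e) and the projective bundle formula yield
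\[
H^m(\CC^{[k]})\simeq H^m(\CX_U)\simeq H^m(U\times\BP^{\,b-k})\simeq H^m(S^{[k]}\times\BP^{\,b-k}).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

\subsection{Non-integral curves}

We first check that non-integral curves can be discarded in low degrees, and that their codimension grows with $\beta$.

\begin{lem}\label{lem3.1}
For $i+j\leq2c-2$, restriction gives an isomorphism
\[
\IH^j(B,\wedge^i\CL)\xrightarrow{\ \sim\ }\IH^j(B^\circ,\wedge^i\CL).
\]
\end{lem}

\begin{proof}
By Theorem \ref{thm0.1}(ii), the space $M_{\beta,1}$ is nonsingular and the complement of $h^{-1}(B^\circ)$ has codimension $c$. So $H^m(M_{\beta,1})\to H^m(h^{-1}(B^\circ))$ is bijective for $m\leq2c-2$, by (e). By Theorem \ref{thm0.1}(i), this map is the direct sum of the maps in the statement with $i+j=m$.
\end{proof}

\begin{lem}\label{lem3.2}
If $\beta=d\beta_0$ with $\beta_0$ ample, then $c\geq d/2$.
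\end{lem}

\begin{proof}
The locus $B\setminus B^\circ$ is covered by the images of finitely many products $|C_1|\times\cdots\times|C_s|$. Here $s\geq2$, and the $C_a$ are integral curves, not necessarily distinct, whose classes add up to $\beta$. By Lemma \ref{lem2.2} with $k=0$, such an image has codimension at least
\[
\tfrac12\beta(\beta-K_S)-\sum_a\tfrac12C_a(C_a-K_S)=\tfrac12\Big(\beta^2-\sum_aC_a^2\Big).
\]
The numbers $x_a:=\beta\cdot C_a$ are at least $d$ and add up to $\beta^2$. The Hodge index theorem now gives
\[
\sum_aC_a^2\leq\sum_a\frac{x_a^2}{\beta^2}\leq\max_ax_a\leq\beta^2-d.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm0.2}}

Set
\[
A(z,w):=\sum_{i,j\geq0}\dim\IH^j(B^\circ,\wedge^i\CL)\,z^{i+j}w^i.
\]
We compute in $\BZ[[z,w]]$ modulo the ideal $(z^{N(\beta)+1},w^r)$. For $k<r$ we have $2(b-k)\geq2g\geq N(\beta)$, so the Poincar\'e polynomial of $\BP^{\,b-k}$ is congruent to $1/(1-z^2)$. Corollary \ref{cor1.2} and Proposition \ref{prop2.1} therefore read
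\[
\frac{A(z,w)}{(1-w)(1-z^2w)}=\sum_{k,m\geq0}\dim\IH^m(\CC^{(k)})\,z^mw^k\equiv\frac{G(z,w)}{1-z^2}.
\]
Hence
\begin{equation}\label{final}
A(z,w)\equiv\frac{(1-w)(1-z^2w)}{1-z^2}\,G(z,w)=H(zw,z).
\end{equation}
To check the last equality, put $q=zw$ and $t=z$. The monomials $(qt)^nq^2$, $(qt)^{n+2}$, $(qt)^nt^2$ with $n\geq0$ then run, respectively, through
\[
z^{2n-2}w^n\ \ (n\geq2),\qquad z^{2n}w^n\ \ (n\geq2),\qquad z^{2n+2}w^n\ \ (n\geq0),
\]
and the prefactor of $H$ becomes $(1-z^2w)^{1-\rho}$.

If $i+j\leq N(\beta)$, then $i<r$, so we may compare the coefficients of $z^{i+j}w^i$ in \eqref{final}. On the left we get $n_\beta^{i,j}$, by \eqref{n=IH} and Lemma \ref{lem3.1}. On the right we get $[H(q,t)]^{i,j}$. Summing over $i+j=m$ gives the formula for $\dim\IH^m(M_{\beta,\chi})$.

Finally, for $\beta=d\beta_0$ the numbers $r$ and $g$ tend to infinity with $d$, and so does $c$ by Lemma \ref{lem3.2}. Thus $N(d\beta_0)\to\infty$.\qed

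\begin{proof}[Proof of Corollary \ref{cor0.3}]
The statement is empty for $d=1$. For $d\geq2$, the sums of a curve of degree $a$ and a curve of degree $d-a$ form a locus of codimension $a(d-a)$, so $c=d-1$. Therefore
\[
N(\beta)=\min\{2d-4,\ 3d-1,\ (d-1)(d-2)\}=2d-4.\qedhere
\]
\end{proof}

\subsection{Final remarks}

The following comments are not used above.

\subsubsection{Planarity and integrality}
Theorem \ref{thm1.1} and the proof of Corollary \ref{cor1.2} do not require the singularities of the curves to be planar. The surface is needed only to construct the small resolution and compute its cohomology. Integrality cannot be dropped: if a nonsingular surface is fibered over a curve, each reducible fiber contributes a summand supported at a point.

\subsubsection{Nonsingular moduli spaces}
When $\gcd(\beta\cdot L,\chi)=1$, one can also do without Theorem \ref{thm0.1}(i). The decomposition theorem alone gives
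\[
Rh_*\BQ\simeq\CR\oplus\bigoplus_i\IC_B(\wedge^i\CL)[-i]
\]
for some complex $\CR$, and together with Theorem \ref{thm0.1}(ii) this suffices for Lemma \ref{lem3.1}. By \eqref{final}, the summands other than $\CR$ contribute $[T(q)]^m$ to $\dim H^m(M_{\beta,\chi})$ for $m\leq N(\beta)$. On the other hand, tautological classes generate the cohomology \cite{Beau}, and counting monomials in them gives $\dim H^m(M_{\beta,\chi})\leq[T(q)]^m$; see \cite[Section 1.4]{PSSZ}. So $\CR$ has no cohomology in this range, and the product formula follows for these moduli spaces with Theorem \ref{thm1.1} as the only support theorem.

\end{document}
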